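\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Ch}{\widetilde{\mathrm C}}

\title{Non-stable \(\mathrm K_2\) up to torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

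\begin{document}
\maketitle

\begin{abstract}
Let \(R\) be an arbitrary commutative ring and let \(n \geq 5\) be odd. We show that the Schur multiplier \(\K_2(n, R)\) of the elementary group is rationally the part of weight at most \(n\) of the stable group \(\K_2(R)\), and that the kernel of \(\K_2(n, R) \to \K_2(N, R)\) has exponent bounded independently of \(R\). No stable rank condition is needed. For even \(n\) this is false in general, but it holds for algebras over non-real fields and over totally imaginary rings of integers. Over non-real fields we also treat the types \(D_\ell\), \(E_6\), and \(E_7\).
\end{abstract}

\section{Introduction}

By a theorem of W.~van der Kallen \cite{vdK77}, the kernel \(\K_2(n, R)\) of \(\St(n, R) \to \E(n, R)\) is central whenever \(R\) is commutative and \(n \geq 4\). E.~Voronetsky \cite{Vor} found a proof based on localization and Steinberg pro-groups, and this method was extended to all Chevalley groups of rank at least \(3\) in \cite{LSV24}. For \(n \geq 5\) centrality identifies \(\K_2(n, R)\) with the Schur multiplier of \(\E(n, R)\). It leaves open what this multiplier actually is.

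The natural approach is to compare it with the stable group. The map \(\K_2(n, R) \to \K_2(R)\) is bijective for \(n \geq \mathrm{sr}(R) + 2\) by \cite{vdK76, ST}, and M.\,S.~Tulenbaev \cite{Tul} improved this bound for polynomial rings. Below the stable range the map need be neither injective nor surjective. One obstruction to surjectivity comes from the Adams operations. They give a weight decomposition \(\K_2(R) \otimes \Q = \bigoplus_{j \geq 2} \K_2^{(j)}(R)\), and only the weights \(j \leq n\) can come from \(\K_2(n, R)\), see \cite{Kra, Sou}.

We prove that for odd \(n\) this is the only difference between the two groups, up to torsion. A field is called non-real if \(-1\) is a sum of squares in it.

\begin{theorem*}
Let \(R\) be a commutative ring and \(n \geq 5\). Suppose that \(n\) is odd, or that \(R\) is an algebra over a non-real field or over the ring of integers of a totally imaginary number field. Then stabilization induces an isomorphism
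\[\K_2(n, R) \otimes \Q \cong \bigoplus_{j = 2}^n \K_2^{(j)}(R).\]
For every \(N \geq n\) the kernel of \(\K_2(n, R) \to \K_2(N, R)\) is annihilated by a positive integer depending only on \(n\) and \(N\) (and on the base ring if \(n\) is even).
\end{theorem*}

This is an analogue for arbitrary rings, in degree \(2\), of A.\,A.~Suslin's rank conjecture for fields (see \cite{BY}). We also show that \(\K_2(\Phi, R) \otimes \Q \cong \bigoplus_i \K_2^{(d_i)}(R)\) for every algebra \(R\) over a non-real field, where \(\Phi\) is \(D_\ell\) with \(\ell \geq 5\), \(E_6\), or \(E_7\), and the \(d_i\) are the degrees of the Weyl group. Some hypothesis is necessary for even \(n\), as the coordinate ring of a real sphere shows. We do not determine \(\K_2(n, R) \otimes \Q\) for even \(n\) and general \(R\), and our bound for the exponent is not explicit.

The closest earlier results concern smooth algebras over fields. For them A.~Lavrenov, S.~Sinchuk, and E.~Voronetsky \cite{LSV23} interpreted \(\K_2(n, R)\) in \(\A^1\)-homotopy theory. A.~Asok, J.~Fasel, and M.\,J.~Hopkins \cite{AFH} proved that over a non-real field \(\SL_n\) is rationally a product of motivic spheres. These two results together give the isomorphism above for smooth algebras over non-real fields. We use \cite{AFH} as a starting point, and we have to deal with real points, mixed characteristic, and singularities.

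For odd \(n\) we construct a single polynomial map \(\SL_N \to \SL_n\) over \(\Z\) whose restriction to \(\SL_n\) is homotopic to a power map. This map is not a homomorphism. Nevertheless it lifts to the Steinberg groups over every ring, so no assumptions on \(R\) remain.

Section 2 contains the lifting argument. In section 3 we define telescopes of linear groups that cut out a given set of weights. They are studied over non-real fields in section 4 and over \(\Q\) in section 5. In section 6 we pass from fields to rings of integers. The main theorems and the counterexample are in section 7.

\section{Lifting polynomial maps}

All rings are commutative and unital. We fix a base ring \(B\) of one of the following kinds: \(\Z\), the ring of integers of a totally imaginary number field, a field \(\mathbb F_p\), or a non-real field finitely generated over \(\Q\). Every non-real field has a subfield of one of the last two kinds. The residue fields of \(B\) at all prime ideals are perfect and finitely generated, and each of them is either non-real or equal to \(\Q\).

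A group scheme over \(B\) is called admissible if it is a finite product of groups \(\SL_N\) with \(N \geq 5\) and, in the case when \(B\) is a field, of simply connected Chevalley groups of types \(D_\ell\) with \(\ell \geq 5\), \(E_6\), and \(E_7\). For such a group \(G\) and a \(B\)-algebra \(R\) let \(\st \colon \St_G(R) \to G(R)\) be the map from the Steinberg group. We denote its image by \(\E_G(R)\) and its kernel by \(\K_2^G(R)\). The kernel is central by \cite{vdK77, LSV24}. We use two known homotopy invariance theorems. In both of them \(t = (t_1, \ldots, t_s)\) is a finite set of variables.
\begin{enumerate}[label = (H\arabic*)]
\item If \(A\) is a smooth \(B\)-algebra, \(g \in G(A[t])\), and \(g(0) = 1\), then \(g \in \E_G(A[t])\). See \cite{Sta14} and \cite[theorems 1.1 and 1.5]{Sta20}.
\item If \(x \in \K_2^G(B[t])\) and \(x(0) = 1\), then \(x = 1\). For \(\SL_N\) this follows from \cite[theorem 5.3]{Tul} and homotopy invariance of the stable \(\K_2\). For the other types see \cite{Sin}.
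\end{enumerate}

All groups are pointed by their identity elements. Morphisms between admissible groups are morphisms of \(B\)-schemes, not necessarily homomorphisms.

\begin{lemma}\label{Lift}
Let \(f \colon G \to H\) be a pointed morphism of admissible groups. Then there is a unique family of pointed maps \(\widetilde f \colon \St_G(R) \to \St_H(R)\), natural in the \(B\)-algebra \(R\), such that \(\st \circ \widetilde f = f \circ \st\).
\end{lemma}
\begin{proof}
Let \(w \in \St_G(B[t])\) satisfy \(w(0) = 1\). By (H1) the element \(f(\st w)\) lifts to \(\St_H(B[t])\). Dividing a lift by its value at \(0\), we get a lift \(\lambda(w)\) that is trivial at \(0\). Such a lift is unique by (H2). Naturality forces \(\widetilde f(w) = \lambda(w)\). Every element of \(\St_G(R)\) is a specialization of a generic word \(x_{\alpha_1}(t_1) \cdots x_{\alpha_s}(t_s)\), so \(\widetilde f\) is unique.

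For a word \(W = x_{\alpha_1}(a_1) \cdots x_{\alpha_s}(a_s)\) over \(R\) let \(\widetilde f(W)\) be the value of \(\lambda\bigl(x_{\alpha_1}(t_1) \cdots x_{\alpha_s}(t_s)\bigr)\) at \(t_i = a_i\). This is natural in \(R\) and lifts \(f(\st W)\). If \(R\) is a polynomial ring over \(B\) and all \(a_i\) vanish at \(0\), then \(\widetilde f(W)\) is trivial at \(0\). In this case \(\widetilde f(W) = \lambda(w)\) depends only on the class \(w\) of \(W\) in the Steinberg group.

As a monoid, \(\St_G(R)\) is defined by the relations \(x_\alpha(0) = 1\), \(x_\alpha(a)\, x_\alpha(b) = x_\alpha(a + b)\), and
\[x_\alpha(a)\, x_\beta(b) = x_{\alpha + \beta}(\pm ab)\, x_\beta(b)\, x_\alpha(a) \quad \text{for } \alpha \neq -\beta,\]
where the first factor on the right is omitted if \(\alpha + \beta\) is not a root. Suppose that two words over \(R\) differ by one such relation. Replace \(a\), \(b\), and the arguments of the remaining letters by independent variables. We obtain two words over \(B[t]\) with arguments vanishing at \(0\) and with the same class in \(\St_G(B[t])\). They have the same image under \(\widetilde f\), hence so do the original words.
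\end{proof}

By uniqueness, \(f \mapsto \widetilde f\) preserves compositions, pointwise products, and pointwise inverses. Applying this to morphisms from \(G \times G\), we see that homomorphisms lift to homomorphisms. We denote the restriction of \(\widetilde f\) to the kernels by \(f_* \colon \K_2^G(R) \to \K_2^H(R)\). The power map \(g \mapsto g^k\) induces multiplication by \(k\), and the standard embedding \(\iota \colon \SL_n \to \SL_N\) induces stabilization.

Two morphisms \(f, f' \colon G \to H\) are called homotopic if there is \(h \in H(B[G][t])\) with \(h(0) = f\) and \(h(1) = f'\). This is an equivalence relation because \(H\) is a group.

\begin{lemma}\label{Homotopy}
Homotopic pointed morphisms of admissible groups induce the same map on \(\K_2\).
\end{lemma}
\begin{proof}
Applying (H1) to \(h(0)^{-1} h(t)\), we get \(f^{-1} f' \in \E_H(B[G])\). This element is trivial at the identity of \(G\), so it has a lift \(e \in \St_H(B[G])\) with the same property. The natural pointed map \(x \mapsto \widetilde f(x)\, e(\st x)\) lifts \(f'\), so it equals \(\widetilde{f'}\). For \(x \in \K_2^G(R)\) the second factor is trivial.
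\end{proof}

We recall the facts about Adams operations that we need from \cite{Kra, Sou}. The operation \(\psi = \psi^2\) on \(\K_2(R)\) sends the image of \(x \in \K_2(N, R)\) to the image of \((\mathrm S^2)_* x - (\wedge^2)_* x\), where \(\mathrm S^2\) and \(\wedge^2\) are the symmetric and the exterior square. The space \(\K_2(R) \otimes \Q\) is the direct sum of the eigenspaces \(\K_2^{(j)}(R)\) of \(\psi\) with eigenvalues \(2^j\) for \(j \geq 2\). The image of \(\K_2(N, R)\) lies in the weights \(j \leq N\), since the operations \(\gamma^j\) with \(j > N\) vanish on it.

\section{Telescopes}

For \(k \geq 2\) consider the pointed morphisms
\[\theta_k \colon \SL_M \to \SL_{M^2 + M}, \quad g \mapsto \mathrm S^2 g \oplus (\wedge^2 g)^{-1} \oplus g^{-2^k}.\]
They commute with all power maps and act as \(\psi - 2^k\) on stable \(\K\)-groups. For a finite set \(J\) of integers greater than \(1\), let \(\theta_k^J = \theta_k\) if \(k \notin J\) and \(\theta_k^J = \mathrm{id}\) if \(k \in J\).

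A ladder consists of two sequences \(X_1 \to X_2 \to \ldots\) and \(Y_1 \to Y_2 \to \ldots\) of admissible groups and pointed morphisms, together with pointed morphisms \(f_k \colon X_k \to Y_k\) making all squares commute. The transition maps are denoted by \(x_{kl} \colon X_k \to X_l\) and \(y_{kl} \colon Y_k \to Y_l\). A homomorphism \(\varphi \colon G \to \SL_N\) and a set \(J \subseteq \{2, \ldots, N\}\) determine the ladder with \(X_k = G\), \(Y_1 = \SL_N\), \(f_1 = \varphi\), and
\[x_{k - 1, k}(g) = g^k, \quad y_{k - 1, k}(g) = \theta_k^J(g)^k, \quad f_k = \theta_k^J \circ f_{k - 1}.\]
A finite family of pairs \((\varphi_i, J_i)\) with a common source \(G\) also determines a ladder, where \(X_k = G\) and \(Y_k\) is the product of the corresponding groups. The ladder of \(\iota \colon \SL_n \to \SL_N\) and \(J = \{2, \ldots, n\}\) is denoted by \(\mathcal L(n, N)\).

Let \(\mathcal H(B)\) be the \(\infty\)-category of pointed motivic spaces over \(B\), see \cite{MV}. The colimit of a ladder is a map \(f \colon X \to Y\) in \(\mathcal H(B)\). We say that the ladder is acyclic over a residue field \(F\) of \(B\) if the cofiber \(Y / X\) becomes contractible in \(\mathcal H(F)\). Base change preserves colimits, so this cofiber may be computed over \(F\).

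In the rest of this section we work over such a field \(F\) and use F.~Morel's connectivity and Hurewicz theorems \cite[chapter 6]{Mor}. We write \(\pi_i\) for the \(\A^1\)-homotopy sheaves. Admissible groups are \(\A^1\)-connected, and the \(k\)-th power map acts on their homotopy sheaves as multiplication by \(k\). Hence for the ladder of a family \((\varphi_i, J_i)\) the sheaves \(\pi_i(X) = \pi_i(G) \otimes \Q\) and \(\pi_i(Y)\) are sheaves of \(\Q\)-vector spaces. The Nisnevich stalks of \(X\) and \(Y\) are connected simple spaces, being sequential colimits of connected \(H\)-spaces. Recall that a map of connected simple spaces that is bijective on rational homotopy groups is also bijective on rational homology.

Let \(\mathcal D\) be the effective \(\A^1\)-derived category of Nisnevich sheaves of \(\Q\)-vector spaces on smooth \(F\)-schemes, without transfers. A pointed motivic space \(U\) has a reduced chain complex \(\Ch(U) \in \mathcal D\) with homology sheaves in non-negative degrees. Put \(T = \Ch(\Gm)\), and let \(T^b\) be its tensor powers. We have
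\[\Ch(\mathbb P^1) \cong T[1], \quad \Ch(\A^b \setminus 0) \cong T^b[b - 1].\]
The group \(\Hom(T^a[i], M)\) consists of the sections over \(F\) of the \(a\)-fold contraction of the \(i\)-th homology sheaf of \(M\). In particular, it vanishes for \(i \ll 0\) if \(M\) is bounded below. By Morel's computation of the lowest homology sheaf of \(T^b\), for \(b \geq 1\) we have
\begin{equation}\label{Endo}
\End(T^b) = \GW(F) \otimes \Q, \qquad \Hom(T^b[i], T^b) = 0 \quad \text{for } i < 0.
\end{equation}
If \(F\) is non-real, then \(\GW(F) \otimes \Q = \Q\). Let \(\mathcal T_a \subseteq \mathcal D\) be the thick subcategory generated by all \(T^b\) with \(b \geq a\).

\begin{lemma}\label{Hurewicz}
The ladder of a family \((\varphi_i, J_i)\) is acyclic over \(F\) if \(\Ch(X) \to \Ch(Y)\) is an isomorphism.
\end{lemma}
\begin{proof}
The stalks of \(X\) and \(Y\) are simple with rational homotopy groups, so their reduced integral homology is rational. Hence \(f\) is an isomorphism on integral \(\A^1\)-homology. The sheaves \(\pi_1(X)\) and \(\pi_1(Y)\) are abelian, so they coincide with the first \(\A^1\)-homology sheaves, and \(f\) is bijective on \(\pi_1\). By van Kampen's theorem the cofiber of \(f\) in simplicial sheaves has simply connected stalks. By the connectivity theorem \(Y / X\) is \(\A^1\)-simply connected. Its reduced \(\A^1\)-homology vanishes, so it is contractible by the Hurewicz theorem.
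\end{proof}

Choose a prime \(q\) invertible in \(F\) and write \(H^*(U)\) for the \'etale cohomology of \(U_{\overline F}\) with coefficients in \(\Q_q\). This theory is represented by an object of \(\mathcal D\) with a Galois action, so it is defined on all of \(\mathcal D\). If \(G\) is a simply connected Chevalley group of rank \(\ell\), then \(H^*(G)\) is an exterior algebra on \(\ell\) primitive classes. Transgression identifies the primitive classes, naturally in \(G\) and up to Tate twists, with the indecomposable polynomial invariants of the Weyl group. An invariant of degree \(d\) corresponds to a class of degree \(2d - 1 \geq 3\).

\begin{lemma}\label{Bruhat}
Let \(G\) be a simply connected Chevalley group. Then \(\Ch(G) \in \mathcal T_1\). If \(F\) is non-real, then \(\Ch(G) \in \mathcal T_2\).
\end{lemma}
\begin{proof}
Let \(\ell\) be the rank of \(G\). We start from the big cell \(U_0\) containing \(1\) and add the other Bruhat cells in order of increasing codimension. Every cell is isomorphic to some \(\A^a \times \Gm^\ell\), and all vector bundles on such a scheme are trivial. Thus \(\Q \oplus \Ch(U_0) = (\Q \oplus T)^{\otimes \ell}\). By homotopy purity \cite{MV}, adding a cell of codimension \(c\) gives the cofiber \((\Q \oplus T)^{\otimes \ell} \otimes T^c[c] \in \mathcal T_c\). This proves the first claim.

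For the second claim it is enough to consider the union \(U_1\) of \(U_0\) and the \(\ell\) cells of codimension \(1\). The complex \(\Ch(U_1)\) is the cone of a map \(T^{\oplus \ell} \oplus M' \to T^{\oplus \ell} \oplus M'' = \Ch(U_0)\), where \(M'\) and \(M''\) are sums of \(T^b\) with \(b \geq 2\). The component \(T^{\oplus \ell} \to T^{\oplus \ell}\) is a rational matrix by (\ref{Endo}). It is injective on \(H^1\), because \(H^1(U_1) = H^1(G) = 0\). Hence it is invertible, and \(\Ch(U_1)\) is the cone of a map \(M' \to M''\).
\end{proof}

\section{Non-real fields}

In this section \(F\) is a non-real residue field of \(B\). Let \(Q_{2j - 1}\) be the affine quadric \(\sum_{i = 1}^j u_i v_i = 1\). It is equivalent to \(\A^j \setminus 0\). Suslin matrices give pointed maps \(\sigma_j \colon Q_{2j - 1} \to \SL_j\) for \(j \geq 2\). The following statements are proved in \cite[sections 4 and 5]{AFH}.
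\begin{enumerate}[label = (A\arabic*)]
\item The product map \(\sigma_2 \cdots \sigma_M \colon Q_3 \times \cdots \times Q_{2M - 1} \to \SL_M\) is an isomorphism on \(\pi_i \otimes \Q\) for all \(i \geq 1\).
\item The same holds for the map \(Q_{2b - 1} \to K(\Q(b), 2b - 1)\) given by the fundamental class in motivic cohomology, where \(b \geq 2\).
\end{enumerate}

\begin{lemma}\label{Weights}
For the ladder of a pair \((\varphi, J)\) the maps \(\sigma_j\) induce isomorphisms
\[\bigoplus_{j \in J} \pi_i(Q_{2j - 1}) \otimes \Q \cong \pi_i(Y) \quad \text{for } i \geq 1.\]
\end{lemma}
\begin{proof}
Put \(P_j = \pi_i(Q_{2j - 1}) \otimes \Q\). By (A1) we have \(\pi_i(\SL_M) \otimes \Q = \bigoplus_{j = 2}^M P_j\), and this sheaf embeds into \(\pi_i(\SL_\infty) \otimes \Q\). The reduced \(\K_1\) of \(Q_{2j - 1}\) is generated by the Bott class of weight \(j\). So \(\theta_k \circ \sigma_j\) is stably homotopic to the \((2^j - 2^k)\)-th power of \(\sigma_j\). It follows that \(y_{k - 1, k}\) acts on \(P_j\) as \(k (2^j - 2^k)\) for \(k \notin J\) and as \(k\) for \(k \in J\). Thus \(P_j\) dies in the colimit if \(j \notin J\), and it is preserved otherwise.
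\end{proof}

\begin{prop}\label{LinearNonReal}
The ladder \(\mathcal L(n, N)\) is acyclic over \(F\).
\end{prop}
\begin{proof}
By (A1) and lemma \ref{Weights}, the map \(X \to Y\) is bijective on all homotopy sheaves.
\end{proof}

The rest of this section is needed only for the groups of types \(D\) and \(E\).

\begin{lemma}\label{Conservative}
If \(M \in \mathcal T_2\) and \(H^*(M) = 0\), then \(M = 0\).
\end{lemma}
\begin{proof}
Let \(b \geq 2\). The motivic complex \(V = \Q(b)[2b - 1]\) has homology sheaves only in positive degrees. The rational chain complex of the Eilenberg--MacLane space of such a complex is naturally the direct sum of the symmetric powers of \(V\). Indeed, the diagonal gives a natural map to this sum, and it is an equivalence by the classical computation of rational homology. So (A2) shows that \(V\) is a direct summand of \(T^b[b - 1]\). This object is indecomposable by (\ref{Endo}), hence \(T^b \cong \Q(b)[b]\).

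By the cancellation theorem \cite{Voe}, for \(a, b \geq 2\) the group \(\Hom(T^a, T^b[i])\) is now a motivic cohomology group of \(F\) of weight \(b - a\). It vanishes if \(a > b\), and also if \(a = b\) and \(i \neq 0\). Therefore \(M\) has a finite filtration with one factor \(M_b\) for each \(b\), where \(M_b\) is a sum of shifts of \(T^b\). The Galois group acts on \(H^*(M_b)\) by the \((-b)\)-th power of the cyclotomic character. These powers are distinct since \(F\) is finitely generated. Hence all connecting maps in cohomology vanish, \(H^*(M_b) = 0\), and \(M_b = 0\) for all \(b\).
\end{proof}

\begin{prop}\label{ChevalleyNonReal}
Let \(G\) be an admissible group with irreducible root system, and let \(d_1, \ldots, d_\ell\) be the degrees of its Weyl group. Then there are representations \(\varphi_i \colon G \to \SL_N\) such that the ladder of the family \((\varphi_i, \{d_i\})\) is acyclic over \(F\).
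\end{prop}
\begin{proof}
For a representation \(\varphi\) let \(p_d(\varphi)\) be the sum of the \(d\)-th powers of its weights. These polynomials span the invariants of degree \(d\). Indeed, the \(d\)-th powers of weights span all forms of degree \(d\), and every orbit sum of weights is a virtual character. So we may choose \(\varphi_i\) such that the \(p_{d_i}(\varphi_i)\) generate the ring of invariants. After adding trivial summands all \(\varphi_i\) have the same dimension \(N \geq \max(5, d_1, \ldots, d_\ell)\).

By lemma \ref{Weights}, the map \(\prod_i Q_{2d_i - 1} \to Y\) is bijective on rational homotopy sheaves. Its source has simple stalks, since \(Q_3 = \SL_2\) and the other quadrics are \(\A^1\)-simply connected. Hence
\[\Q \oplus \Ch(Y) \cong \bigotimes_i \bigl(\Q \oplus T^{d_i}[d_i - 1]\bigr).\]
In particular, \(\Ch(Y) \in \mathcal T_2\), and the ring \(H^*(Y) = \varprojlim H^*(Y_k)\) has dimension \(2^\ell\).

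Let \(c_d \in H^{2d - 1}(\SL_M)\) be the primitive class corresponding to the \(d\)-th power sum. Pullbacks of primitive classes are additive with respect to pointwise products of maps, so \(\theta_k^* c_d = (2^d - 2^k) c_d\). Thus suitable non-zero multiples of the classes \(c_{d_i}\) on the \(i\)-th factors of the groups \(Y_k\) form an element of \(H^*(Y)\). Its pullback to \(G = X_1\) is a non-zero multiple of the primitive class corresponding to \(p_{d_i}(\varphi_i)\). So \(H^*(Y) \to H^*(G)\) is surjective, and then bijective by counting dimensions. Since \(\Ch(G) \cong \Ch(X)\), the claim follows from lemmas \ref{Bruhat}, \ref{Conservative}, and \ref{Hurewicz}.
\end{proof}

\section{The field of rational numbers}

Now let \(F = \Q\) and \(L = \Q(\sqrt{-1})\). The functors sending a smooth scheme to the rational singular chains of its real and of its complex points extend to tensor functors from \(\mathcal D\) to the derived category of \(\Q\)-vector spaces. These realization functors preserve colimits. The next lemma adapts to our situation Morel's splitting of rational motivic spectra into plus and minus parts and T.~Bachmann's description of the minus part by real points \cite{Bac}; see also \cite{ABEH}.

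\begin{lemma}\label{Detection}
Let \(M\) be a bounded below object of the localizing subcategory of \(\mathcal D\) generated by \(\mathcal T_1\). If \(M\) vanishes over \(L\) and has zero real realization, then \(M = 0\).
\end{lemma}
\begin{proof}
By (\ref{Endo}) we have \(\End(T^b) = \Q \times \Q\) for \(b \geq 1\). The two coordinates are the rank and the signature, that is, the degrees of the complex and the real realizations. In particular, a direct summand of \(T^b\) is zero if both of its realizations are zero. Write \(T = T_+ \oplus T_-\), where \(T_+\) has zero real realization and \(T_-\) has zero complex realization. Then \(T_+ \otimes T_- = 0\), so \(T^b = T_+^b \oplus T_-^b\).

The point \(-1 \in \Gm\) gives a map \(\rho \colon \Q \to T_-\), and the multiplication of \(\Gm\) gives a map \(\mu \colon T_-^2 \to T_-\). The real realizations of both maps are isomorphisms. Since \(\End(T_-) = \End(T_-^2) = \Q\), both compositions of \(\mu\) and \(\mathrm{id} \otimes \rho\) are invertible. Hence \(\mathrm{id} \otimes \rho \colon T_- \to T_-^2\) is an isomorphism.

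Let \(\mathcal I\) be the localizing subcategory generated by the tensor products of arbitrary objects with the chain complex of \(\Spec L\). Take the closed point \(z \in \mathbb P^1\) with equation \(t^2 + 1 = 0\). The composition
\[\mathbb P^1 \to \mathbb P^1 / (\mathbb P^1 \setminus z) \simeq \mathbb P^1 \wedge (\Spec L)_+ \to \mathbb P^1\]
has complex degree \(2\) and real degree \(0\). So the projector onto \(T_+\) factors through an object of \(\mathcal I\), and \(T_+^b \in \mathcal I\) for all \(b \geq 1\). The fiber of \(\mathrm{id} \otimes \rho \colon T^b \to T^b \otimes T_-\) is \(T_+^b\). Consequently the fiber of \(M \to M \otimes T_-\) lies in \(\mathcal I\).

We claim that \(M \otimes T_- = 0\). This object is bounded below and lies in the localizing subcategory generated by the compact object \(T_-\). That subcategory is equivalent to the category of modules over the derived endomorphism algebra \(\mathcal E\) of \(T_-\), and \(M \otimes T_-\) corresponds to a bounded below module. By (\ref{Endo}), the algebra \(\mathcal E\) is connective with \(\pi_0 \mathcal E = \Q\). The real realization preserves colimits and sends \(T_-\) to \(\Q\), so it corresponds to \(- \otimes_{\mathcal E} \Q\). This functor preserves the lowest non-zero homotopy group of a bounded below module. The claim follows, because \(M \otimes T_-\) has zero real realization.

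Thus \(M \in \mathcal I\). On the other hand, \(M\) vanishes over \(L\), so by adjunction there are no non-zero maps from objects of \(\mathcal I\) to \(M\). Hence \(M = 0\).
\end{proof}

\begin{prop}\label{LinearReal}
If \(n\) is odd, then \(\mathcal L(n, N)\) is acyclic over \(\Q\).
\end{prop}
\begin{proof}
By lemma \ref{Hurewicz} it is enough to check the assumptions of lemma \ref{Detection} for \(M = \Ch(Y / X)\). This object is bounded below. It lies in the required subcategory by lemma \ref{Bruhat}, and it vanishes over \(L\) by proposition \ref{LinearNonReal}.

It remains to compare the homotopy colimits of the spaces \(X_k(\R)\) and \(Y_k(\R)\). They are connected and have rational homotopy groups. The group \(\pi_i(\SO(\infty)) \otimes \Q\) is \(\Q\) for \(i = 4a - 1\) with \(a \geq 1\), and it is zero otherwise. The operation \(\psi^2\) acts on the reduced real \(\K\)-theory of \(S^{4a}\) as \(2^{2a}\). Hence \(\theta_k\) acts on \(\pi_{4a - 1} \otimes \Q\) as \(2^{2a} - 2^k\), and exactly the classes with \(2a \leq n\) survive in the colimit of the \(Y_k(\R)\). For odd \(n\) the group \(\pi_*(\SO(n)) \otimes \Q\) has a basis in degrees \(3, 7, \ldots, 2n - 3\) and maps isomorphically onto the span of these classes. So \(f\) induces a weak equivalence of the two homotopy colimits.
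\end{proof}

\section{Globalization}

We return to the base ring \(B\). The stable version of the next lemma is well known, see \cite[proposition B.3]{BH}.

\begin{lemma}\label{Gluing}
A space \(C \in \mathcal H(B)\) is contractible if it becomes contractible over every residue field of \(B\).
\end{lemma}
\begin{proof}
We may assume that \(B\) is not a field. Let \(C_{\mathfrak p}\) be the base change of \(C\) to the localization \(B_{\mathfrak p}\) at a maximal ideal, and let \(i\) and \(j\) be the inclusions of the closed and the open point of \(\Spec B_{\mathfrak p}\). The localization theorem \cite[section 3, theorem 2.21]{MV} gives a cofiber sequence
\[j_\sharp j^* C_{\mathfrak p} \to C_{\mathfrak p} \to i_* i^* C_{\mathfrak p}.\]
Its outer terms are contractible, hence so is \(C_{\mathfrak p}\). Base change to \(B_{\mathfrak p}\) is computed by filtered colimits of sections \cite[appendix A]{Hoy}. Therefore every Nisnevich stalk of \(C\) is a stalk of some \(C_{\mathfrak p}\), and \(C\) is contractible.
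\end{proof}

A map with contractible cofiber need not be an equivalence, but its suspension is. This suffices for us because admissible groups are loop spaces. More precisely, A.~Asok, M.~Hoyois, and M.~Wendt proved the following for every admissible group \(H\), see \cite[theorems 2.2.4, 2.2.5, and section 3.3]{AHW2}, and also \cite{AHW3} for finite fields.
\begin{enumerate}[label = (R\arabic*)]
\item The group \(H\) is the loop space of its classifying space in \(\mathcal H(B)\).
\item If \(U\) is a smooth affine \(B\)-scheme, then the unpointed motivic homotopy classes of maps \(U \to H\) are the morphisms of schemes modulo homotopies \(U \times \A^1 \to H\).
\end{enumerate}
By (R2), a map \(G \to H\) in \(\mathcal H(B)\) between admissible groups is represented by a morphism of schemes \(r\), unique up to homotopy. The point \(r(1)\) is homotopic to \(1\). So we may replace \(r\) by \(r \cdot r(1)^{-1}\) and assume that it is pointed.

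\begin{prop}\label{Retraction}
Suppose that a ladder is acyclic over all residue fields of \(B\). Then for every \(k\) there are \(l \geq k\) and a pointed morphism of schemes \(r \colon Y_k \to X_l\) such that \(r \circ f_k\) is homotopic to \(x_{kl}\) and \(f_l \circ r\) is homotopic to \(y_{kl}\).
\end{prop}
\begin{proof}
By the remark above we may work in the homotopy category of \(\mathcal H(B)\). Lemma \ref{Gluing} and the cofiber sequence \(Y / X \to \Sigma X \to \Sigma Y\) show that \(\Sigma f\) is an equivalence. The spaces \(\Sigma X_k\) and \(\Sigma Y_k\) are compact. Hence for every \(k\) there are \(k' \geq k\) and \(s \colon \Sigma Y_k \to \Sigma X_{k'}\) with
\[s \circ \Sigma f_k = \Sigma x_{kk'}, \quad \Sigma f_{k'} \circ s = \Sigma y_{kk'}.\]
By (R1), maps from a space \(U\) to an admissible group \(H\) are the same as maps from \(\Sigma U\) to the classifying space of \(H\). So these identities have the following consequences.
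\begin{enumerate}[label = (\alph*)]
\item For every \(u \colon X_{k'} \to H\) the map \(u \circ x_{kk'}\) factors through \(f_k\).
\item If \(v, w \colon Y_{k'} \to H\) and \(v \circ f_{k'} = w \circ f_{k'}\), then \(v \circ y_{kk'} = w \circ y_{kk'}\).
\end{enumerate}

Let \(l = (k')'\). Applying (a) to the pair \((k', l)\) and the identity of \(X_l\), we get \(r' \colon Y_{k'} \to X_l\) with \(r' \circ f_{k'} = x_{k'l}\). Put \(r = r' \circ y_{kk'}\). Then \(r \circ f_k = x_{kl}\). The maps \(f_l \circ r'\) and \(y_{k'l}\) have the same composition with \(f_{k'}\), so \(f_l \circ r = y_{kl}\) by (b).
\end{proof}

\section{Schur multipliers}

In the next two proofs the groups \(\K_2\) are written additively.

\begin{theorem}\label{Main}
Let \(n \geq 5\). Suppose that \(n\) is odd and \(B = \Z\), or that \(B\) is a non-real field or the ring of integers of a totally imaginary number field.
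\begin{enumerate}
\item For every \(N \geq n\) there is a positive integer \(m\) that annihilates the kernel of \(\K_2(n, R) \to \K_2(N, R)\) for all commutative \(B\)-algebras \(R\).
\item For every such \(R\), stabilization maps \(\K_2(n, R) \otimes \Q\) isomorphically onto \(\bigoplus_{j = 2}^n \K_2^{(j)}(R)\).
\end{enumerate}
\end{theorem}
\begin{proof}
Passing to a subfield if necessary, we may assume that \(B\) is as in section 2. By propositions \ref{LinearNonReal} and \ref{LinearReal}, the ladder \(\mathcal L(n, N)\) is acyclic over all residue fields of \(B\). Proposition \ref{Retraction} with \(k = 1\) gives an index \(l\) and a pointed morphism \(r \colon \SL_N \to \SL_n\). Put \(m = l!\). The composition \(r \circ \iota\) is homotopic to \(g \mapsto g^m\). By lemmas \ref{Lift} and \ref{Homotopy}, we have \(r_* \iota_* x = mx\) for all \(x \in \K_2(n, R)\). Since \(r_*\) is pointed, this proves the first claim. The group \(\K_2(R)\) is the colimit of the \(\K_2(N, R)\), so we also get injectivity in the second claim.

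We know that the image lies in \(W = \bigoplus_{j = 2}^n \K_2^{(j)}(R)\). Every element of \(W\) has a non-zero multiple that comes from some \(y \in \K_2(N, R)\) with \(N \geq n\). Choose \(l\), \(r\), and \(m\) for this \(N\). The morphisms \(f_l \circ r\) and \(y_{1l}\) are homotopic, so in the stable group we have
\[\prod_{n < k \leq l} (\psi - 2^k)\, (r_* y - my) = 0.\]
The images of both \(r_* y\) and \(y\) lie in \(W\), where all operators \(\psi - 2^k\) with \(k > n\) are invertible. Hence \(my\) and \(r_* y \in \K_2(n, R)\) have the same image in \(W\).
\end{proof}

\begin{theorem}\label{Chevalley}
Let \(\Phi\) be a root system of type \(D_\ell\) with \(\ell \geq 5\), \(E_6\), or \(E_7\), and let \(d_1, \ldots, d_\ell\) be the degrees of its Weyl group. Then for commutative algebras \(R\) over a non-real field there is a natural isomorphism
\[\K_2(\Phi, R) \otimes \Q \cong \bigoplus_{i = 1}^\ell \K_2^{(d_i)}(R).\]
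\end{theorem}
\begin{proof}
Choose a subfield \(B\) as in section 2 and take the ladder from proposition \ref{ChevalleyNonReal}. All its morphisms are built from homomorphisms by compositions, pointwise products, and inverses, so they induce homomorphisms on \(\K_2\). By proposition \ref{Retraction} and lemmas \ref{Lift} and \ref{Homotopy}, the homomorphism
\[\varinjlim \K_2^{X_k}(R) \to \varinjlim \K_2^{Y_k}(R)\]
is bijective. Its source is \(\K_2(\Phi, R) \otimes \Q\). Its target is a direct sum of \(\ell\) colimits of groups \(\K_2(M, R)\). The \(k\)-th transition maps are divisible by \(k\), so we may tensor all these groups with \(\Q\). By theorem \ref{Main} they become \(\bigoplus_{j = 2}^M \K_2^{(j)}(R)\). In the \(i\)-th colimit the transition maps are \(k(\psi - 2^k)\) for \(k \neq d_i\) and multiplication by \(k\) for \(k = d_i\). Hence this colimit is \(\K_2^{(d_i)}(R)\).
\end{proof}

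The parity condition cannot be omitted over \(\Z\). As in the examples of \cite[section 7]{vdK76}, the obstruction comes from real orthogonal groups.

\begin{prop}\label{Even}
Let \(n \geq 4\) be even and \(R = \Z[u_1, \ldots, u_{n - 1}] / (\sum_i u_i^2 - 1)\). Then the kernel of \(\K_2(n, R) \to \K_2(n + 1, R)\) contains an element of infinite order.
\end{prop}
\begin{proof}
For a column \(v\) with \(v_n = 0\) and \(\sum_i v_i^2 = 1\) put
\[w(v) = \prod_{i \neq n} x_{in}(v_i) \prod_{i \neq n} x_{ni}(-v_i) \prod_{i \neq n} x_{in}(v_i).\]
The matrix \(\st w(v)\) rotates the plane spanned by \(v\) and \(e_n\) through a right angle and fixes the orthogonal complement. So \(w(v)^4\) lies in \(\K_2\). Let \(z = w(u)^4\, w(e_1)^{-4} \in \K_2(n, R)\).

Consider \(\St(n + 1, R)\), and let \(v\) be \(u\) or \(e_1\). The matrix
\[h = (1 + v e_{n + 1}^{\mathrm t}) (1 - e_{n + 1} v^{\mathrm t}) (1 + v e_{n + 1}^{\mathrm t})\]
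is orthogonal and sends \(e_{n + 1}\) to \(v\). It lifts to a product of generators \(x_{ij}(a)\) with \(i, j \neq n\). By the Steinberg relations this lift conjugates \(w(e_{n + 1})\) to \(w(v)\). Centrality of \(\K_2\) gives \(w(v)^4 = w(e_{n + 1})^4\), so \(z\) becomes trivial.

The real points of \(R\) form the sphere \(S^{n - 2}\). Take a word representing an element of \(\K_2(n, R)\) and multiply all its arguments by \(\tau \in [0, 1]\). We get a loop in the space of maps \(S^{n - 2} \to \SL_n(\R)\). This defines a homomorphism from \(\K_2(n, R)\) to the fundamental group, because every Steinberg relation holds in a contractible unipotent subgroup (compare \cite[\S 7]{Mil}). The normalized last column gives a map \(S^{n - 2} \times S^1 \to S^{n - 1}\), and its degree is a homomorphism \(\K_2(n, R) \to \Z\).

For \(w(e_1)^4\) the map does not depend on \(u\), so the degree is zero. The loop of \(w(u)^4\) is homotopic to a full rotation of the plane spanned by \(u\) and \(e_n\). The corresponding map is \((u, \tau) \mapsto e_n \cos 2\pi\tau + u \sin 2\pi\tau\), up to orientation. Its generic fibers are the orbits of the involution \((u, \tau) \mapsto (-u, -\tau)\), which preserves orientation for even \(n\). Hence \(z\) has degree \(\pm 2\).
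\end{proof}

We finish with two integral consequences of theorem \ref{Main}, stated for odd \(n \geq 5\). If \(R\) has finite stable rank, then by the stability theorem the kernel of \(\K_2(n, R) \to \K_2(R)\) has finite exponent, bounded in terms of \(n\) and \(\mathrm{sr}(R)\). For arbitrary \(R\), the crossed module structure of \cite{vdK77, Vor} gives an action of \(\GL(n, R)\) on \(\K_2(n, R) = H_2(\E(n, R), \Z)\), which is induced by conjugation. Conjugation by \(g\) on \(\E(n, R)\) is the restriction of conjugation by \(g \oplus g^{-1} \in \E(2n, R)\). So the commutator subgroup \([\GL(n, R), \K_2(n, R)]\) dies in \(\K_2(2n, R)\), and its exponent is bounded in terms of \(n\) alone.

\end{document}
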